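\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\simp}{\Delta^{\circ}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{prop}[thm]{\textsc{Proposition}}
\newtheorem{cor}[thm]{\textsc{Corollary}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\textsc{Definition}}
\newtheorem{obs}[thm]{Remark}

\newenvironment{num}{\medskip\refstepcounter{thm}\noindent{\bf (\thethm)}}{\par}

\begin{document}

\title{A short proof that simple functors are homotopy colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}
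\maketitle

\begin{abstract}
Let $(\cD,\rE)$ be a simplicial descent category. B. Rodr\'iguez Gonz\'alez proved that its simple functor $\bs:\simp\cD\to\cD$ becomes left adjoint to the constant functor after localization, and that it is a homotopical equivalence from $(\simp\cD,\bs^{-1}\rE)$ to $(\cD,\rE)$. We deduce both statements from one identity: $\bs$ identifies the two projections from the edgewise subdivision of a simplicial object. The proof is self-contained. It uses no extra degeneracies, no coproduct axiom, and no compatibility between the Eilenberg-Zilber and normalization zigzags.
\begin{flushright}\small
\textit{2020 Mathematics Subject Classification:} 18N50 (Primary); 18N55, 55U35 (Secondary)\\
keywords: Simplicial descent category; homotopy colimit; edgewise subdivision
\end{flushright}
\end{abstract}

\section*{Introduction}

Geometric realization, the total complex of a double complex and, dually, Deligne's construction for cosimplicial mixed Hodge complexes \cite{De} all assemble a (co)simplicial object into a single object. Building on the cubical theory of F. Guill\'en and V. Navarro \cite{GN}, B. Rodr\'iguez Gonz\'alez axiomatized such constructions in \cite{R1}. A \textit{simplicial descent category} is a category $\cD$ with weak equivalences $\rE$ and a \textit{simple functor} $\bs:\simp\cD\to\cD$, subject to five axioms (S1)--(S5) recalled in definition \ref{defSD}. Write $c$ for the constant functor and $\cS=\bs^{-1}\rE$. The main result of that paper, \cite[theorem 5.1]{R1}, is the following.

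\medskip
\noindent{\bf Theorem \ref{main}}\\
\textit{\textbf{i.} The functor $\bs:(\simp\cD)[(\simp\rE)^{-1}]\to\cD[\rE^{-1}]$ is a left adjoint of $c$.\\
\textbf{ii.} The functors $\bs$ and $c$ form a homotopical equivalence between $(\simp\cD,\cS)$ and $(\cD,\rE)$. Hence they induce an equivalence of categories $(\simp\cD)[\cS^{-1}]\simeq\cD[\rE^{-1}]$.}
\medskip

The uniqueness of simple functors and the cofiber sequences of \cite{R1} depend on this theorem, as do the homotopy colimits of \cite{R2}. The purpose of this note is to simplify its proof.

In \cite{R1} the unit $X\dashrightarrow c\bs X$ is a zigzag obtained from Illusie's total d\'ecalage. We keep this zigzag, and change the argument that it has the required properties. The original argument has four ingredients:
\begin{quote}
(a) the homotopy invariance of $\bs$, deduced with the help of the coproduct axiom (S1);\\
(b) the extra degeneracies of the d\'ecalage, and the fact that extra degeneracies give contractions;\\
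(c) a homotopy quoted from \cite[VI, proposition 1.6.2]{I};\\
(d) a compatibility axiom between (S2) and (S3), which is combined with (c) in a diagram chase to check the second triangle identity.
\end{quote}
Here the homotopy (c) is given by a one-line formula, and it is the only homotopy we construct. It yields the identity $\bs(a_0)=\bs(a_1)$ of proposition \ref{key}, with no use of (S1). This identity, applied to a shift of $X$, replaces (b). Applied to $X$ itself, it shows that $\bs$ inverts the unit. That gives \textit{ii}, and \textit{i} is then formal, so (d) disappears. Since (S1) is never used, it can be deduced from the theorem (corollary \ref{cons}).

The individual devices have precedents. The homotopy is Illusie's, and an explicit form of it appears in work of D. M. Roberts and D. Stevenson \cite{RS}. F. H\"ormann contracts the d\'ecalage by collapsing the middle term of a triple ordinal sum \cite[lemma 4.46]{Ho}, as we do in corollary \ref{rows}; the computation there is also analogous to G. M. Kelly's for well-pointed endofunctors \cite[section 5]{K}. The last step is a version of the standard fact that, if one triangle identity holds, the other follows once its composite is invertible \cite[tag 02CX]{L}. Finally, homotopy invariance is already derived from a weakened list of axioms in \cite[section 4]{R2}. Our contribution is the reduction of the whole theorem to the single identity above. None of these references is needed to follow the proof.

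After fixing notations, we prove the identity and its first consequence in section 1. The theorem is proved in section 2.

\section*{Notations and preliminaries}

\begin{num}
Let $\Delta$ be the category of ordered sets $[n]=\{0<\dots<n\}$, $n\ge0$. We regard $X\in\simp\cD$ as a contravariant functor on $\Delta$, so $X_n=X([n])$. The constant functor is $c:\cD\to\simp\cD$. A bisimplicial object $Z$ has \textit{rows} $Z_{n,\cdot}$ and \textit{diagonal} $(\rD Z)_n=Z_{n,n}$. We put $(X\times\Delta)_{n,m}=X_n$ and $(\Delta\times X)_{n,m}=X_m$.

The \textit{ordinal sum} $[n]+[m]=[n+m+1]$ is a copy of $[n]$ followed by a copy of $[m]$. It is an associative bifunctor, with natural inclusions $\iota_0:[n]\to[n]+[m]$ and $\iota_1:[m]\to[n]+[m]$.
\end{num}

\begin{num}
Suppose that $\cD$ has finite coproducts. The \textit{cylinder} of $X\in\simp\cD$ is
\[
(X\boxtimes\Delta[1])_m=\coprod_{u:[m]\to[1]}X_m ,
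\]
where $\theta:[l]\to[m]$ maps the summand $u$ to the summand $u\theta$ by $X(\theta)$. The constant maps $u=0$ and $u=1$ give the two ends $e_0,e_1:X\to X\boxtimes\Delta[1]$. Both are sections of the projection $\pi_X:X\boxtimes\Delta[1]\to X$.
\end{num}

\begin{num}\label{rel}
A \textit{relative category} $(\cD,\rE)$ is a category with a \textit{saturated} class of weak equivalences: a map of $\cD$ lies in $\rE$ exactly when it is invertible in $\cD[\rE^{-1}]$. Localizations and functor categories are formed in a larger universe if necessary. The degreewise weak equivalences of $\simp\cD$ are denoted by $\simp\rE$.

A \textit{homotopical equivalence} is a pair of functors in opposite directions which preserve weak equivalences, and whose two composites are joined to the identities by zigzags of natural weak equivalences.

A transformation between functors defined on $\cD[\rE^{-1}]$ is natural as soon as it is natural for the maps of $\cD$, since it is then natural for the inverses of those in $\rE$ as well.
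\end{num}

\section{Simple functors and the edgewise subdivision}

Given a functor $\bs:\simp\cD\to\cD$, define $\rR:\simp\simp\cD\to\simp\cD$ by applying it to each row, $(\rR Z)_n=\bs(Z_{n,\cdot})$. Thus $\bs\rR$ is the iterated simple.

\begin{defi}[{\cite[definition 1.1]{R1}}]\label{defSD}
Let $(\cD,\rE)$ be a relative category such that $\cD$ has finite coproducts and $\rE$ is stable under them. It is a \textit{simplicial descent category} when equipped with a functor $\bs:\simp\cD\to\cD$ and zigzags $\mu$, $\lambda$ as follows.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[\textbf{(S1)}] The canonical maps $\bs X\amalg\bs Y\to\bs(X\amalg Y)$ lie in $\rE$.
\item[\textbf{(S2)}] $\mu:\bs\rD\dashrightarrow\bs\rR$ is a zigzag of natural weak equivalences.
\item[\textbf{(S3)}] $\lambda:\bs c\dashrightarrow 1_{\cD}$ is a zigzag of natural weak equivalences.
\item[\textbf{(S4)}] $\bs(\simp\rE)\subset\rE$.
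\item[\textbf{(S5)}] For each $A\in\cD$, $\bs$ sends the end $cA\to cA\boxtimes\Delta[1]$ induced by $d^0:[0]\to[1]$ into $\rE$.
\end{itemize}
In addition, $\lambda$ and $\mu$ are required to satisfy a compatibility condition \cite[(1.2)]{R1}, which we will not need.
\end{defi}

\begin{num}\label{hyp}
From now on we assume only that $(\cD,\rE)$ is a relative category, that $\cD$ has finite coproducts, and that (S2)--(S5) hold. The class $\cS=\bs^{-1}\rE$ is saturated because $\rE$ is, and it contains $\simp\rE$ by (S4). All we use of (S2) is that, for a bisimplicial map $F$,
\begin{equation}\label{EZ}
\rR F\in\cS\iff\rD F\in\cS .
\end{equation}
\end{num}

The \textit{edgewise subdivision} \cite{BHM} of $Y\in\simp\cD$ is the simplicial object $(\sd Y)_m=Y([m]+[m])$. The inclusions $\iota_0,\iota_1$ induce two natural maps $a_0,a_1:\sd Y\to Y$.

\begin{prop}\label{key}
For every $Y\in\simp\cD$, we have $\bs(a_0)=\bs(a_1)$ in $\cD[\rE^{-1}]$.
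\end{prop}

\begin{proof}
Put $W=\sd Y$, and let $F$ be the bisimplicial map whose $n$-th row is the projection $c(W_n)\boxtimes\Delta[1]\to c(W_n)$. Each row is a retraction of the map in (S5), so it lies in $\cS$. This means that $\rR F\in\simp\rE\subset\cS$. By (\ref{EZ}), $\pi_W=\rD F$ lies in $\cS$. The ends $e_0,e_1$ are sections of $\pi_W$, so $\bs(e_0)=\bs(e_1)$ in $\cD[\rE^{-1}]$.

For $u:[m]\to[1]$ consider the monotone map
\[
g_u:[m]\to[m]+[m],\qquad g_u(j)=\iota_{u(j)}(j).
\]
Since $g_u\theta=(\theta+\theta)g_{u\theta}$ for all $\theta:[l]\to[m]$, the maps $Y(g_u)$ form a simplicial map $h:W\boxtimes\Delta[1]\to Y$. It satisfies $he_0=a_0$ and $he_1=a_1$, and the result follows.
\end{proof}

\begin{cor}\label{rows}
Let $X\in\simp\cD$, fix $n\geq0$, and let $Y$ be the simplicial object $Y_m=X([n]+[m])$. Then the map $\alpha_n:Y\to c(X_n)$ induced by $\iota_0$ lies in $\cS$.
\end{cor}

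\begin{proof}
Let $r:[n]+[m]\to[n]$ be the identity on $[n]$ and send all of $[m]$ to $n$. It is natural in $[m]$, so it induces $\rho:c(X_n)\to Y$, and $\alpha_n\rho=1$. Likewise
\[
r+1_{[m]}:[n]+[m]+[m]\longrightarrow[n]+[m]
\]
is natural in $[m]$, and induces $t:Y\to\sd Y$. If the last copy of $[m]$ is deleted from the source, $r+1_{[m]}$ restricts to $\iota_0r$. If the middle copy is deleted, it restricts to the identity. Hence $a_0t=\rho\alpha_n$ and $a_1t=1$. By proposition \ref{key}, $\bs(\rho)\bs(\alpha_n)=1$ in $\cD[\rE^{-1}]$. So $\bs(\alpha_n)$ is invertible there, and lies in $\rE$.
\end{proof}

\section{The adjunction and the homotopical equivalence}

\begin{thm}\label{main}
Under the hypotheses \emph{(\ref{hyp})}, and in particular in every simplicial descent category, the following hold.\\
\textbf{i.} The functor $\bs:(\simp\cD)[(\simp\rE)^{-1}]\to\cD[\rE^{-1}]$ is a left adjoint of $c$.\\
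\textbf{ii.} The functors $\bs$ and $c$ form a homotopical equivalence between $(\simp\cD,\cS)$ and $(\cD,\rE)$. Hence they induce an equivalence of categories $(\simp\cD)[\cS^{-1}]\simeq\cD[\rE^{-1}]$.
\end{thm}

\begin{proof}
We begin with \textit{ii}. The total d\'ecalage of $X\in\simp\cD$ is $(\dec X)_{n,m}=X([n]+[m])$. The inclusions $\iota_0$ and $\iota_1$ induce $\alpha:\dec X\to X\times\Delta$ and $\beta:\dec X\to\Delta\times X$, with diagonals $a_0$ and $a_1$. Since $\rR(X\times\Delta)_n=\bs c(X_n)$ and $\rR(\Delta\times X)=c\bs X$, we obtain a zigzag, natural in $X$,
\begin{equation}\label{unit}
X\overset{\lambda}{\dashleftarrow}\rR(X\times\Delta)\xleftarrow{\ \rR\alpha\ }\rR(\dec X)\xrightarrow{\ \rR\beta\ }c\bs X .
\end{equation}
Here $\lambda$ is applied degreewise, so its arrows lie in $\simp\rE$. Corollary \ref{rows} says that $\rR\alpha$ lies in $\simp\rE$ too. By (\ref{EZ}), proposition \ref{key}, and (\ref{EZ}) again,
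\[
\rR\alpha\in\cS\ \Longrightarrow\ a_0\in\cS\ \Longrightarrow\ a_1\in\cS\ \Longrightarrow\ \rR\beta\in\cS .
\]
So (\ref{unit}) joins $1_{\simp\cD}$ to $c\bs$ by natural maps in $\cS$, while $\lambda$ joins $\bs c$ to $1_{\cD}$ by natural maps in $\rE$. As $\bs(\cS)\subset\rE$ and $c(\rE)\subset\simp\rE\subset\cS$, this proves \textit{ii}.

For \textit{i} we work in $(\simp\cD)[(\simp\rE)^{-1}]$ and $\cD[\rE^{-1}]$. By (\ref{rel}), $\lambda$ is a natural isomorphism there, and (\ref{unit}) defines a natural map $\eta_X:X\to c\bs X$. We have just seen that $\bs(\eta_X)$ is invertible. If $X=cA$, then $\alpha$ and $\beta$ are identities, so
\begin{equation}\label{const}
c(\lambda_A)\,\eta_{cA}=1 .
\end{equation}
Consider the natural maps
\[
\varphi:\Hom(\bs X,A)\rightleftarrows\Hom(X,cA):\psi,\qquad
\varphi(f)=c(f)\,\eta_X,\quad\psi(g)=\lambda_A\,\bs(g).
\]
The naturality of $\eta$ and $\lambda$ gives
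\begin{align*}
\varphi\psi(g)&=c(\lambda_A)\,c\bs(g)\,\eta_X=c(\lambda_A)\,\eta_{cA}\,g=g,\\
\psi\varphi(f)&=\lambda_A\,\bs c(f)\,\bs(\eta_X)=f\,\lambda_{\bs X}\,\bs(\eta_X).
\end{align*}
The first line shows that $\varphi$ is surjective. The second shows that it is injective, because $\lambda_{\bs X}\,\bs(\eta_X)$ is invertible. This proves \textit{i}.
\end{proof}

The proof in \cite{R1} gives slightly more than the statement: the triangle identities hold in localized functor categories. We recover this too.

\begin{cor}\label{cons}
Assume the hypotheses \emph{(\ref{hyp})}.\\
\textbf{i.} We have $c(\lambda)\,\eta_c=1$ in $Fun(\cD,\simp\cD)[(\simp\rE)^{-1}]$, and $\lambda_{\bs}\,\bs(\eta)=1$ in $Fun(\simp\cD,\cD)[\rE^{-1}]$, where weak equivalences of functors are defined pointwise.\\
\textbf{ii.} If $\rE$ is stable under finite coproducts, then \emph{(S1)} holds.
\end{cor}

\begin{proof}
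Since $\varphi$ is bijective and $\varphi\psi=1$, also $\psi\varphi=1$. Taking $f=1$ gives $\lambda_{\bs X}\,\bs(\eta_X)=1$. For any category $\cC$, the hypotheses (\ref{hyp}) hold pointwise in $Fun(\cC,\cD)$, so this identity and (\ref{const}) hold for $Fun(\cC,\cD)$ as well. Part \textit{i} consists of the cases $\cC=\cD$, $A=1_{\cD}$ and $\cC=\simp\cD$, $X=1_{\simp\cD}$.

For \textit{ii} we argue as in \cite[proposition 4.6]{R2}. The functor $\amalg:\cD\times\cD\to\cD$ and its right adjoint $A\mapsto(A,A)$ preserve weak equivalences, so their adjunction passes to the localizations. Thus $\cD\to\cD[\rE^{-1}]$ preserves binary coproducts, and the same is true for $(\simp\cD,\simp\rE)$. Left adjoints preserve coproducts, so $\bs X\amalg\bs Y\to\bs(X\amalg Y)$ is invertible in $\cD[\rE^{-1}]$. It therefore lies in $\rE$.
\end{proof}

\begin{obs}\mbox{}\\
\textsc{I.} Coproducts and (S5) enter the proof of the theorem only through proposition \ref{key}. So the theorem holds in any relative category, with or without coproducts, provided that $\bs$ satisfies (S2)--(S4) and $\bs(a_0)=\bs(a_1)$ in $\cD[\rE^{-1}]$ for all $Y$.\\
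\textsc{II.} This identity is also necessary. Suppose that $\bs$ is left adjoint to $c$, with unit $\eta$. The functor $\sd$ preserves $\simp\rE$, and $a_0=a_1=1$ on constant objects, so naturality gives $\eta_Ya_0=\sd(\eta_Y)=\eta_Ya_1$. Now apply $\bs$ and cancel the split monomorphism $\bs(\eta_Y)$.\\
\textsc{III.} Passing to opposite categories gives the corresponding statements for cosimplicial descent categories.
\end{obs}

\end{document}
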